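\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\comb}{\dashv}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Condensation at fixed density]{Bose--Einstein condensation at fixed density on transient networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Pure Hopping model at prescribed mean density on an arbitrary infinite connected simple graph of bounded degree. Fidaleo proved that locally normal condensed states exist exactly when the adjacency matrix is transient. On comb graphs he found that they are reached at fixed density only if the geometrical and Perron--Frobenius dimensions agree. We remove this restriction. Every transient graph other than the half--line has a connected exhaustion along which the canonical and grand canonical Gibbs states converge, at all temperatures and densities, with condensate amount $(\rho-\rho_c)_+$. No other graph has one. We determine exactly which extremal Perron--Frobenius weights occur as the shape of the condensate. We also show that, along a subsequence, deleting a vanishing fraction of the sites can make the condensate zero, finite or divergent, without changing either dimension. Finally, for the full sequence of balls we find the sharp volume threshold: if $V$ is doubling, a condensate can persist at finite density on a graph of growth $O(V)$ if and only if $\sum_n n/V(n)<\infty$.
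\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Einstein's description of the condensation of an ideal Bose gas in a three--dimensional box is quantitative. The excited levels can hold a density $\rho_c$, and at density $\rho>\rho_c$ the surplus $\rho-\rho_c$ goes into the ground state. The resulting infinite volume states were computed by Cannon \cite{Ca} and by Lewis and Pul\`e \cite{LP}. We ask on which networks this description of the Bose--Einstein condensation (BEC) survives.

The Pure Hopping model, used in \cite{BCRSV} for arrays of Josephson junctions, is the ideal gas on a graph $G$ with one--particle Hamiltonian
$$
H=\|A\|-A,
$$
where $A$ is the adjacency matrix. Our starting point is the paper \cite{Fi} of Fidaleo, which continues \cite{FGI,F2}. Its main general result (Proposition 4.3 and Theorem 4.4 there) is a dichotomy. If $A$ is recurrent, the local density diverges in the condensation regime. If $A$ is transient, each Perron--Frobenius (PF) weight $v$ and each $D\geq0$ give a locally normal KMS state with two--point function
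\begin{equation}\label{two}
\om_{D,v}(a^\dagger(f)a(f))=\langle(e^{\beta H}-1)^{-1}f,f\rangle+D|\langle f,v\rangle|^2 .
\end{equation}

The limit at fixed density $\rho>\rho_c$ is computed in \cite{Fi} for boxes $\La_n$ in some comb graphs (Propositions 7.8 and 8.5 there). Write $|\La_n|\sim n^{d_G}$ and $\|v|_{\La_n}\|^2\sim n^{d_{PF}}$. In these examples the condensate disappears when $d_{PF}>d_G$, and the local density diverges when $d_{PF}<d_G$. The introduction of \cite{Fi} presents this as a general rule.

We prove the following results. The finite volume Hamiltonian is always the compression of $H$ to the region.
\begin{itemize}
\item[(i)] Einstein's law $D=(\rho-\rho_c)_+$ holds along some connected exhaustion if and only if $A$ is transient and $G$ is not the half--line $\bn$. One exhaustion serves all temperatures, all densities and both ensembles (Theorem \ref{main}).
\item[(ii)] On such a graph, an extremal PF weight is the shape of a limiting condensate if and only if it is square summable on every branch whose adjacency has norm less than $\|A\|$. On trees no other weight occurs (Theorems \ref{exist} and \ref{nec}).
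\item[(iii)] The dimension rule fails for general exhaustions. Along a subsequence, a negligible modification of the regions produces any of the three behaviours (Theorem \ref{negl}).
\item[(iv)] Along the full sequence of balls there is a geometrical obstruction, whose sharp form is $\sum_n n/V(n)=\infty$ for a doubling bound $V$ on the volume. In particular, no graph of at most quadratic growth keeps a condensate at finite density (Theorem \ref{balls}).
\end{itemize}
For $\rho>\rho_c$ the comparison with \cite{Fi} is as follows.

\medskip
\begin{center}
\begin{tabular}{||l|c|c|c|c||}
\hline
 & $d_G$ & $d_{PF}$ & boxes, \cite{Fi} & Theorem \ref{main}\\ \hline
$\bn\comb\bz$ & $2$ & $3$ & $D=0$ & $D=\rho-\rho_c$\\ \hline
$\bn\comb\bz^2$ & $3$ & $3$ & $D\propto\rho-\rho_c$ & $D=\rho-\rho_c$\\ \hline
$\bz^d\comb\bz$, $d\geq3$ & $d+1$ & $d$ & divergence & $D=\rho-\rho_c$\\ \hline
any transient $G\neq\bn$ & any & any & --- & $D=\rho-\rho_c$\\ \hline
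\end{tabular}
\end{center}
\medskip

The quantity behind (i)--(iii) is $|\La_n|/\|v_n\|^2$, where $v_n$ is the finite volume PF eigenvector normalised at the root. In the examples of \cite{Fi}, $\|v_n\|$ is comparable with $\|v|_{\La_n}\|$. We show that the former can be tuned independently of the latter. To do so we find, inside an arbitrary transient graph, a region of low energy joined to the root by a path much longer than its own diameter. We call it a trap.

The exhaustion in (i) has to be constructed, as (iv) and the examples of \cite{Fi} show, and it need not be a F{\o}lner sequence. The prescribed density is that of the finite volume states, and convergence is on local observables. We do not characterise the non--extremal weights which occur on graphs with cycles.

Among related works, Matsui \cite{Ma} connects BEC on networks with random walks, and Kanda \cite{Ka} decomposes the states \eqref{two} into coherent states. The closest result to (ii) is due to De Wilde and Seiringer \cite{DS}. They obtain arbitrary harmonic functions on $\mathbb R^d$ as condensates, at zero chemical potential, by designing the boundary condition. Here the boundary condition and the density are given, and only the region is at our disposal. Other borrowed ideas are credited where they are used.

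Section \ref{sec:prel} contains facts on eigenvectors and PF weights. Section \ref{sec:stat} reduces the thermodynamic limit to spectral conditions, and Section \ref{sec:trap} constructs the traps. Results (i)--(iii) are proved in Section \ref{sec:gen} and specialised to combs in Section \ref{sec:comb}. Section \ref{sec:balls} treats balls.

\section{Preliminaries}\label{sec:prel}

Throughout, $G$ is an infinite connected graph without loops or multiple edges, with degrees at most $\Delta$ and root $o$. We put $\la=\|A\|$. A set $U$ of vertices is identified with the subgraph it induces. We write $A_U$ for its adjacency matrix, $H_U=\la-A_U$ and $\la(U)=\|A_U\|$. The number $\la(U)$ is the supremum of $\la(U')$ over finite $U'\subset U$.

The distance $d_U$, the balls $B_U(x,k)$ and $\diam U$ refer to paths inside $U$. We put $B_n=B_G(o,n)$, and $\partial U$ is the set of vertices outside $U$ with a neighbour in $U$. Positive constants $c,C$ may change from line to line.

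The Green function of $U$ is
$$
g_U(x,y)=\sum_{k\geq0}\la^{-k-1}A_U^k(x,y)=\int_0^\infty e^{-tH_U}(x,y)\,dt .
$$
Both $g_U(x,y)$ and $e^{-tH_U}(x,y)$ increase with $U$. We call $G$ \emph{transient} if $g=g_G$ is finite, and \emph{recurrent} otherwise.

A \emph{PF weight} is a positive function with $Av=\la v$ and $v(o)=1$. It satisfies $v(y)\leq\la v(x)$ for $x\sim y$, so the PF weights form a compact convex set for pointwise convergence. Its extreme points are called \emph{extremal}. The \emph{$v$--chain} is the Markov chain with transition probabilities $A(x,y)v(y)/(\la v(x))$. It is transient exactly when $G$ is.

\begin{Lemma}\label{tools}
Let $U$ be finite, and let $\psi$ be a real unit eigenvector of $A_U$ with eigenvalue $\theta>0$. Then:
\begin{itemize}
\item[(a)] $|\psi(x)|\leq\big(\la(B_U(x,k))/\theta\big)^k$ for every integer $k\geq0$;
\item[(b)] $\theta\leq\la(U\setminus T)+2\la\|\psi|_T\|$ for every $T$;
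\item[(c)] $\psi(x)^2\leq(\la-\theta)g(x,x)$, if $G$ is transient;
\item[(d)] $\psi(y)\leq\la\psi(x)$ for adjacent $x,y\in U$, if $\psi\geq0$.
\end{itemize}
If $G$ is transient, $\la(Y)=\la$ and $F$ is finite, then $\la(Y\setminus F)=\la$.
\end{Lemma}
\begin{proof}
For (a), use $\theta^k\psi(x)=\langle\psi,A_U^k\delta_x\rangle$ and the fact that walks of length $k$ stay in the ball. For (b), split $\psi$ along $T$ in $\langle A_U\psi,\psi\rangle$. The spectral decomposition of $g_U(x,x)\leq g(x,x)$ gives (c), and the eigenvalue equation at $x$ gives (d). For the last assertion, apply (b) and (c) to finite $U\subset Y$ with $\la(U)\to\la$.
\end{proof}

\begin{Lemma}\label{above}
If $G$ is transient and not isomorphic to $\bn$, then $\la>2$.
\end{Lemma}
\begin{proof}
Since $\bz$ is recurrent, $G$ has a vertex $x$ of degree at least $3$. So $G$ contains a ray from $x$ together with two more edges at $x$, and $\la\geq2$. On this subgraph, the function equal to $1$ on the ray and to $1/2$ on the two leaves is an eigenfunction with eigenvalue $2$. The associated chain is a simple random walk along the ray, hence recurrent. Thus $\sum_k2^{-k}A^k(x,x)=\infty$, which excludes $\la=2$.
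\end{proof}

\begin{Lemma}\label{net}
If every vertex lies within distance $r$ of $\Sigma$, then $\la(G\setminus\Sigma)<\la$.
\end{Lemma}
\begin{proof}
Take a PF weight $v$. The $v$--chain crosses each adjacent edge with probability at least $\la^{-2}$. Hence $A_{G\setminus\Sigma}^rv\leq\la^r(1-\la^{-2r})v$ on $G\setminus\Sigma$, and the Schur test applies.
\end{proof}

\begin{Dfn}
A \emph{branch} is a connected component of the complement of a finite set. A PF weight $v$ is \emph{accessible} if $v|_K\in\ell^2(K)$ for every branch $K$ with $\la(K)<\la$.
\end{Dfn}

\begin{Lemma}\label{face}
The accessible weights form a nonempty closed face of the set of PF weights. In particular, extremal accessible weights exist.
\end{Lemma}
\begin{proof}
They form a face by positivity. Let $K$ be a component of $G\setminus F$, with $F$ finite and $\la(K)<\la$. If $v|_K\in\ell^2$, the equation $(\la-A_K)v|_K=(A(v1_F))|_K$ gives
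\begin{equation}\label{branch}
\|v|_K\|\leq\frac{\la\,\|v|_F\|}{\la-\la(K)} .
\end{equation}
By Fatou's lemma the face is closed. For large $n$, the PF eigenvector of $B_n$ satisfies \eqref{branch} with denominator $\la(B_n)-\la(K)$. Normalised at $o$, these eigenvectors have a limit point by Lemma \ref{tools}(d), and it is an accessible weight. The Krein--Milman theorem gives the last assertion.
\end{proof}

The next lemma imposes the shape of the ground state near the root.

\begin{Lemma}\label{door}
Let $G$ be transient, let $v$ be extremal and accessible, and let $r\geq1$. There are a connected set $Y$ with $\la(Y)=\la$, a finite set $F$ with $B_r\subset F\subset Y$, and $\eta_0>0$ with the following property. If $S$ is finite and connected, $F\subset S\subset Y$ and $\la(S)\geq\la-\eta_0$, then the PF eigenvector of $S$, normalised at $o$, differs from $v$ by at most $1/r$ on $B_r$.
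\end{Lemma}
\begin{proof}
Let $R>r+1$. The $v$--chain eventually stays in one of the finitely many components $K$ of $G\setminus B_R$. Let $p_K(x)$ be the probability of ending in $K$ when starting from $x$. The function $vp_K$ solves $Au=\la u$ and lies between $0$ and $v$. So $p_K$ is constant by extremality, and it equals $0$ or $1$ by L\'evy's zero--one law. Choose $K$ with $p_K=1$.

From some $x\in K$ the chain stays in $K$ forever with positive probability, that is, $\lim_k\la^{-k}(A_K^kv)(x)>0$. If $\la(K)<\la$, then $v|_K\in\ell^2$ and this limit is zero. Hence $\la(K)=\la$.

Let $\Omega\supset B_{R-1}$ be the component of $o$ in $G\setminus\partial K$. It is disjoint from $K$ and not adjacent to it. For $y\in\partial K$ put $h_y=g_\Omega A\delta_y$, a positive function on $\Omega$. The chain started at $x\in\Omega$ first hits $\partial K$ at $y$ with probability $h_y(x)v(y)/v(x)$. Therefore
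$$
v=\sum_{y\in\partial K}v(y)h_y(o)\,\frac{h_y}{h_y(o)}\qquad\text{on }\Omega,
$$
and this is a convex combination. Each $h_y/h_y(o)$ is at most $\la^{d_G(o,x)}$ at $x\in B_{R-1}$, and solves $Au=\la u$ on $B_{R-2}$.

Set these functions to zero outside $B_{R-1}$, and regard the combination as a probability measure on the compact space $\prod_x[0,\la^{d_G(o,x)}]$. As $R\to\infty$, every limit point is carried by the PF weights and has barycentre $v$. By extremality it is the point mass at $v$. So we can fix $R$ and $y$ with $|h_y/h_y(o)-v|<1/r$ on $B_r$.

By monotone convergence this inequality persists when $\Omega$ is replaced by a large finite connected $\Omega'$ with $B_{R-1}\subset\Omega'\subset\Omega$. Put $F=\Omega'\cup\{y\}$ and $Y=F\cup K$. For $S$ as in the statement, the PF eigenvector is proportional on $\Omega'$ to $(\la(S)-A_{\Omega'})^{-1}A\delta_y$. This tends to $g_{\Omega'}A\delta_y$ as $\la(S)\to\la$.
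\end{proof}

\section{Statistical mechanics at fixed density}\label{sec:stat}

For finite $\La$, let $E_1\leq E_2\leq\dots$ be the eigenvalues of $H_\La$, with real orthonormal eigenvectors $\phi_i$ and $\phi_1\geq0$. Put $\hat H=H_\La-E_1$ and $\hat E_i=E_i-E_1$. We suppress the dependence on $\La$.

An \emph{exhaustion} is an increasing sequence of finite sets $\La_n$ with union $G$. Along it $H_{\La_n}\to H$ strongly and $E_1\to0$. Its \emph{integrated density of states} (IDS) $\mathcal N$, when it exists, is the weak limit of $|\La_n|^{-1}\sum_i\delta_{E_i}$. The critical density is $\rho_c(\beta)=\int(e^{\beta E}-1)^{-1}d\mathcal N(E)$.

We consider the canonical Gibbs state with $N$ particles and the grand canonical one with mean particle number $N$; see \cite{BR} for the CCR formalism. States $\om_n$ on $\La_n$ have \emph{density} $\rho\in(0,\infty)$ if $N_n/|\La_n|\to\rho$. They \emph{converge} if $\om_n(W(f))$ converges for each finitely supported $f$, where $W(f)$ is the Weyl operator. Put $Q_z(f)=\sum_{k\geq1}z^k\langle e^{-k\beta H}f,f\rangle$ and
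\begin{align*}
\om^z(W(f))&=\exp\big(-\|f\|^2/4-Q_z(f)/2\big),\\
\om_{D,v}(W(f))&=\om^1(W(f))\exp\big(-D|\langle f,v\rangle|^2/2\big),\\
\tilde\om_{D,v}(W(f))&=\om^1(W(f))\,J_0\big(\sqrt{2D}\,|\langle f,v\rangle|\big),
\end{align*}
where $J_0$ is the Bessel function and $z=1$ requires transience. The last two states are mixtures of coherent shifts of $\om^1$. Both are locally normal and have the two--point function \eqref{two}.

Let $z=z(\beta,\rho)$ solve $\int(z^{-1}e^{\beta E}-1)^{-1}d\mathcal N=\rho$ if $\rho<\rho_c(\beta)$, and let $z=1$ otherwise.

\begin{Dfn}\label{einstein}
An exhaustion with an IDS and finite critical density is an \emph{Einstein exhaustion} with \emph{profile} $v$ and \emph{slope} $\kappa\in[0,\infty]$ if $\phi_1/\phi_1(o)\to v$ pointwise and, for all $\beta$ and $\rho$, the Gibbs states of density $\rho$ behave as follows.
\begin{itemize}
\item[(a)] If $\rho<\rho_c(\beta)$, both ensembles converge to $\om^z$.
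\item[(b)] If $\rho\geq\rho_c(\beta)$ and $\kappa<\infty$, the grand canonical states converge to $\om_{D,v}$ and the canonical ones to $\tilde\om_{D,v}$, with $D=\kappa(\rho-\rho_c(\beta))$.
\item[(c)] If $\rho>\rho_c(\beta)$ and $\kappa=\infty$, the mean of $\hat n_x=a^\dagger(\delta_x)a(\delta_x)$ diverges for every $x$ in both ensembles.
\end{itemize}
\end{Dfn}

The two ensembles can be treated together. Let $\nu$ be the occupation number of $\phi_1$ and put $w_k=\mathbb P(\nu\geq k)$, so that $\sum_{k\geq1}w_k=\E\nu\leq N$. In the grand canonical state, $w_k=w_1^k$. In the canonical one, $w_k=Z_{N-k}/Z_N$, where $Z_N$ is the partition function of $\hat H$ and $Z_N=0$ for $N<0$. The sequence $Z_N$ is a convolution of geometric sequences, hence log--concave (cf.\ \cite{Su}). Thus $Z_{N-1}/Z_N$ is nondecreasing, and $w_{k+l}\leq w_kw_l$ in both ensembles.

With $c_k=\langle e^{-k\beta\hat H}f,f\rangle$ we have
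\begin{equation}\label{mom}
m_j:=\frac{\om(a^\dagger(f)^ja(f)^j)}{j!}=\sum_{k_1,\dots,k_j\geq1}w_{k_1+\dots+k_j}c_{k_1}\cdots c_{k_j}\leq m_1^j .
\end{equation}
The equality is Wick's rule in the grand canonical case. Multiplying by the grand partition function and comparing powers of the activity gives the canonical case. By normal ordering,
\begin{equation}\label{weyl}
\om(W(f))=e^{-\|f\|^2/4}\sum_{j\geq0}\frac{(-1/2)^j}{j!}\,m_j .
\end{equation}

\begin{Lemma}\label{act}
Along an exhaustion with an IDS, at density $\rho$, we have $w_k\to z^k$ for each $k$ in both ensembles. If $\rho<\rho_c(\beta)$, the states converge to $\om^z$.
\end{Lemma}
\begin{proof}
Put $t_k=|\La_n|^{-1}\operatorname{Tr}e^{-k\beta\hat H}\leq1$, which tends to $t_k^\infty=\int e^{-k\beta E}d\mathcal N$. For every $K$,
$$
\frac{N_n}{|\La_n|}=\sum_kw_kt_k\leq\sum_kw_1^kt_k,\qquad\sum_{k\leq K}w_1^kt_k\leq\frac{N_n+K}{|\La_n|} .
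$$
In the canonical case the last inequality follows from the first identity for $N_n+K$ particles and the monotonicity of $Z_{N-1}/Z_N$. So every limit point $\zeta$ of $w_1$ satisfies $\sum_k\zeta^kt_k^\infty\leq\rho$, with equality if $\zeta<1$. This forces $\zeta=z$. In the canonical case we apply this also to $N_n-1,N_n-2,\dots$ and get $w_k\to z^k$. If $z<1$, we pass to the limit in \eqref{mom} and \eqref{weyl} by dominated convergence.
\end{proof}

For the grand canonical ensemble the next statement is due to \cite{FGI,F2}.

\begin{Prop}\label{rec}
If $G$ is recurrent, Gibbs states of density $\rho\geq\rho_c(\beta)$ cannot converge to a locally normal state, in either ensemble.
\end{Prop}
\begin{proof}
Since $w_k\to1$ and $Q_1(\delta_o)=\infty$, the mean $m$ of $\hat n_o$ diverges. By \eqref{mom} the second moment is at most $2m^2+m$. The Paley--Zygmund inequality gives $\mathbb P(\hat n_o\geq m/2)\geq1/12$ once $m\geq1$. Hence $\limsup_n\om_n(t^{\hat n_o})\leq11/12$ for all $t\in(0,1)$. Now
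$$
t^{\hat n_o}=\int_{\mathbb C}W(\zeta\delta_o)\exp\Big(-\frac{1+t}{4(1-t)}|\zeta|^2\Big)\frac{d^2\zeta}{2\pi(1-t)},
$$
so a locally normal limit $\om$ would satisfy the same bound. But normality implies $\om(t^{\hat n_o})\to1$ as $t\uparrow1$.
\end{proof}

Condition \eqref{U} below is of the kind used in \cite{vdB,BLP} to exclude generalised condensation. Condition \eqref{L} is a local counterpart.

\begin{Prop}\label{crit}
Let $G$ be transient, and let $\La_n$ be an exhaustion with an IDS. Suppose that $E_1$ is simple, that $\phi_1/\phi_1(o)\to v$ and $|\La_n|\phi_1(o)^2\to\kappa$, and that
\begin{gather}
\lim_{\eps\downarrow0}\limsup_n\frac1{|\La_n|}\sum_{i\geq2,\ \hat E_i\leq\eps}\frac1{\hat E_i}=0,\label{U}\\
\lim_n\sum_{i\geq2,\ E_i<2E_1}\frac{\phi_i(x)^2}{\hat E_i}=0\qquad(x\in G).\label{L}
\end{gather}
Then $\La_n$ is an Einstein exhaustion with profile $v$ and slope $\kappa$.
\end{Prop}
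\begin{proof}
Put $t_k'=t_k-|\La_n|^{-1}$. Since $\sum_{k>K}e^{-k\beta E}\leq e^{-K\beta E}/(\beta E)$, condition \eqref{U} gives $\lim_K\limsup_n\sum_{k>K}t'_k=0$. Hence $\rho_c<\infty$ and $\sum_kt_k'\to\rho_c$. By Lemma \ref{act} we may assume $\rho\geq\rho_c$, and then $w_k\to1$. Therefore
$$
\frac{\E\nu}{|\La_n|}=\frac{N_n}{|\La_n|}-\sum_kw_kt_k'\longrightarrow\rho-\rho_c .
$$
As $\om_n(\hat n_x)\geq\phi_1(x)^2\,\E\nu$, this proves (c).

Let $\kappa<\infty$ and let $f$ be finitely supported. Put $\alpha=|\langle f,\phi_1\rangle|^2$, $c_k'=c_k-\alpha$ and $\tau=D|\langle f,v\rangle|^2$. Then $\alpha\to0$, $\alpha\E\nu\to\tau$ and $c_k'\to\langle e^{-k\beta H}f,f\rangle$. We have $\hat E_i\geq E_i/2$ when $E_i\geq2E_1$. So, for $f=\delta_x$, condition \eqref{L} gives
$$
\limsup_n\sum_{k>K}c_k'\leq\frac2\beta\int_{K\beta/2}^\infty e^{-tH}(x,x)\,dt .
$$
By transience the right side vanishes as $K\to\infty$. By the Cauchy--Schwarz inequality, the tails of $\sum_kc_k'$ are negligible in the same sense for general $f$. Thus $m_1\to Q_1(f)+\tau$, which settles the grand canonical case.

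In the canonical ensemble, $\nu/|\La_n|\to\rho-\rho_c$ in probability. For $\rho=\rho_c$ this is Markov's inequality. For $\rho>\rho_c$, note that $N_n-\nu$ has the law of $M$ conditioned on $M\leq N_n$, where $M$ is a sum of independent geometric variables with ratios $e^{-\beta\hat E_i}$, $i\geq2$. We have $\E M/|\La_n|\to\rho_c$, and by \eqref{U},
$$
\operatorname{Var}M\leq\big(1+(\beta\hat E_2)^{-1}\big)\E M=o(|\La_n|^2).
$$
Chebyshev's inequality proves the claim.

Now insert $c_k=\alpha+c_k'$ in \eqref{mom}:
$$
m_j=\sum_{i=0}^j\binom ji\sum_{k_1,\dots,k_{j-i}\geq1}c'_{k_1}\cdots c'_{k_{j-i}}\;\alpha^i\,\E\binom{\nu-k_1-\dots-k_{j-i}}{i}.
$$
Here a binomial coefficient with negative upper entry is zero. The factor $\alpha^i\E(\cdots)$ is at most $(\alpha N_n)^i$, which is bounded, and it tends to $\tau^i/i!$ for fixed indices. Hence $m_j\to\sum_i\binom jiQ_1(f)^{j-i}\tau^i/i!$. Since $m_j\leq m_1^j$, the series in \eqref{weyl} converges to $e^{-Q_1(f)/2}J_0(\sqrt{2\tau})$.
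\end{proof}

\section{Traps in transient networks}\label{sec:trap}

In this section $G$ is transient, $\la>2$, and $Y\ni o$ is connected with $\la(Y)=\la$. In particular $Y$ is infinite. Write $|x|=d_Y(o,x)$. Fix a ball $F$ of $Y$ centred at $o$ and a ray $\gamma=(\gamma_0,\gamma_1,\dots)$ in $Y$ with $|\gamma_i|=i$. Put $Y_0=F\cup\gamma$.

A \emph{stem} is an induced path $P=(p_1,\dots,p_s)$ in $Y\setminus Y_0$, possibly empty, in which $p_1$ and only $p_1$ is adjacent to $Y_0$. Removing $F\cup\{p_1\}$ from $Y_0\cup P$ leaves a graph with degrees at most $2$, hence with norm at most $2$.

\begin{Lemma}\label{lolli}
There is $\la_0\in[2,\la)$ with the following property. For each $\eps\in(0,1)$ there is a sequence of connected sets $X=Y_0\cup P\cup T$, where $P$ is a stem and $T\subset Y$ is finite and connected, along which
$$
\la(Y_0\cup P)\leq\la_0,\qquad\la(T)\geq\la-\eps,\qquad d:=d_X(o,T)\to\infty,\qquad\diam T=o(d).
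$$
Moreover $|P|\leq d$ and $P\subset B_Y(o,d)$.
\end{Lemma}
\begin{proof}
Suppose that $\la(U)\to\la$ along a sequence of finite sets $U\subset Y_0\cup P$, where the stem may vary. By Lemma \ref{tools}(b), the top eigenvector of $U$ eventually has an entry at least $c>0$ on $F\cup\{p_1\}$. By Lemma \ref{tools}(c), the position of this entry tends to infinity, so it is eventually $p_1$. In particular $\la(Y_0)<\la$.

If $\sup_P\la(Y_0\cup P)=\la$, such a sequence exists, and Lemma \ref{tools}(a) gives $\liminf\la(B_Y(p_1,k))\geq c^{1/k}\la$. The lemma then holds with $\la_0=\la(Y_0)$, the empty stem, and $T=B_Y(p_1,k)$ for a large fixed $k$.

Assume from now on that $\la_0:=\sup_P\la(Y_0\cup P)<\la$. It suffices to find finite connected sets $T$ with $\la(T)\geq\la-\eps$, and connected sets $Y'$ with $Y_0\cup T\subset Y'\subset Y$, such that
\begin{equation}\label{goal}
d_{Y'}(o,T)\to\infty,\qquad\diam T=o(d_{Y'}(o,T)).
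\end{equation}
Indeed, let $P$ be the interior of a shortest path from $Y_0$ to $T$ in $Y'$. It is a stem, every path from $o$ to $T$ in $X$ runs through all of $P$, and $d_X\geq d_{Y'}$.

\emph{Case 1: $\la(B_Y(x,\sqrt{|x|}))\geq\la-\eps$ for infinitely many $x$.} These balls satisfy \eqref{goal} with $Y'=Y$.

\emph{Case 2: this holds for finitely many $x$ only.} Fix an integer $\ell\geq8\la/\eps$. We claim that there are arbitrarily large $L$ for which the shell
$$
U=\{x\in Y:L\leq|x|<L+\ell\}
$$
has $\la(U)\geq\la-\eps/4$. By Lemma \ref{tools}, outside any given ball of $Y$ there is a finitely supported unit vector $f\geq0$ with $\langle A_Yf,f\rangle\geq\la-\eps/8$. Classify the edges between levels $i$ and $i+1$ according to $i$ modulo $\ell$. One class contributes at most $\la/\ell$ to $\langle A_Yf,f\rangle$. Deleting it leaves a direct sum of shells, and the claim follows.

Take such an $L$, large, and put $q=(\la-\eps)/(\la-\eps/2)<1$. If $U'\subset U$ and $\la(U')\geq\la-\eps/2$, then Lemma \ref{tools}(a) and the assumption of Case 2 bound all entries of a top unit eigenvector of $U'$ by $q^{\lfloor\sqrt L\rfloor}$. By Lemma \ref{tools}(b),
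\begin{equation}\label{cheap}
\text{deleting one vertex lowers }\la(U')\text{ by at most }2\la q^{\lfloor\sqrt L\rfloor}.
\end{equation}

We now grow an induced path by the method of Gy\'arf\'as \cite{Gy}, with the norm in the place of the chromatic number. Let $W_1$ be a component $W$ of $Y\setminus(Y_0\cup\partial Y_0)$ which maximises $\la(W\cap U)$. Choose $p_1\in Y\cap\partial Y_0$ adjacent to $W_1$. Given $W_i$ and $p_i$, delete from $W_i$ the neighbours of $p_i$, and let $W_{i+1}$ be a component of the remainder which maximises $\la(W\cap U)$. Since $W_i$ is connected, one of the deleted vertices is adjacent to $W_{i+1}$. Call it $p_{i+1}$.

Passing to a maximising component does not lower the norm. The first step deletes at most $(\Delta+1)(\ell+2)$ vertices of $U$, and each later step at most $\Delta$. By \eqref{cheap}, for large $L$ the procedure runs for $s=L^2$ steps and keeps $\la(W_i\cap U)\geq\la-\eps/2$.

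By construction $W_i$ is not adjacent to $Y_0\cup\{p_1,\dots,p_{i-1}\}$, and $p_{i+1}\in W_i$. So in $Y'=Y_0\cup\{p_1,\dots,p_s\}\cup W_s$ the distance from $o$ to $W_s$ exceeds $L^2$.

Finally, $|U|\leq\Delta^{L+\ell}$. So a top unit eigenvector of $W_s\cap U$ has modulus at least $\Delta^{-(L+\ell)/2}$ at some $x$. Put $k=\lceil L^{3/2}\rceil$ and $T=B_{W_s\cap U}(x,k)$. Lemma \ref{tools}(a) gives
$$
\la(T)\geq(\la-\eps/2)\Delta^{-(L+\ell)/(2k)}\geq\la-\eps
$$
for large $L$. As $\diam T\leq2k=o(L^2)$, we obtain \eqref{goal}.
\end{proof}

\begin{Prop}\label{trap}
Let $\eta\in(0,1)$ and $\kappa\in(0,\infty)$. There is a finite connected set $S$, with $F\subset S\subset Y$, whose spectral data satisfy $E_1\leq\eta$, $\phi_1(o)\leq\eta$ and
\begin{equation}\label{single}
\phi_1(o)^2\sum_{i\geq2,\ E_i<\la-2}\frac1{\hat E_i}\leq\eta,\qquad
\sum_{i\geq2,\ E_i<2E_1}\frac{\phi_i(x)^2}{\hat E_i}\leq\eta\quad(x\in F).
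\end{equation}
In addition, we can prescribe either one of the following properties.
\begin{itemize}
\item[(A)] $|S|\leq\phi_1(o)^{-\eta}$.
\item[(B)] $\big||S|\phi_1(o)^2-\kappa\big|\leq\eta$, and all but at most $\eta|S|$ vertices of $S$ form an initial segment of $\gamma$.
\end{itemize}
\end{Prop}
\begin{proof}
Fix $\eps\leq\eta$ with $0<3\eps\leq\la-\la_0$, and take the sequence of Lemma \ref{lolli}. For large $d$ we have $F\cup P\cup T\subset B_Y(o,2d)$ and $|T|\leq e^{o(d)}$. For $m\geq d^2$ put
$$
S_m=F\cup P\cup T\cup\{\gamma_0,\dots,\gamma_m\}.
$$
This set is connected, $m\leq|S_m|\leq m+e^{o(d)}$, and $E_1\leq\eps$. The following four estimates are uniform in $m$.

\emph{Decay.} Put $q=\la_0/(\la-2\eps)<1$. As $\la(S_m\setminus T)\leq\la_0$, Lemma \ref{tools}(a) gives
\begin{equation}\label{decay}
|\phi_i(x)|\leq q^{d_X(x,T)-1}\qquad\text{whenever }E_i\leq2\eps .
\end{equation}

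\emph{Lower bound at the root.} By Lemma \ref{tools}(b), $\|\phi_1|_T\|\geq\eps/(2\la)$. Lemma \ref{tools}(d) then gives $\phi_1(o)\geq e^{-Cd}$.

\emph{Number of low levels.} Removing $F\cup T\cup\{p_1\}$ leaves a graph of norm at most $2$. By interlacing, at most $e^{o(d)}$ levels have $E_i<\la-2$. These include the levels with $E_i\leq2\eps$.

\emph{Gap.} We show that $\hat E_2\geq e^{-o(d)}$. Fix $t\in T$ and put $\theta=\la(S_m\setminus\{t\})$. By interlacing, $\hat E_2\geq\la(S_m)-\theta$, so we may assume $\theta>\la-2\eps$. Let $\psi\geq0$ be a top unit eigenvector of $S_m\setminus\{t\}$. By Lemma \ref{tools}(b), it has an entry at least $e^{-o(d)}$ on $T$. Applying Lemma \ref{tools}(d) along a shortest path in $T$ from that vertex to $t$, we get $b:=\sum_{x\sim t}\psi(x)\geq e^{-o(d)}$. The compression of $A$ to the span of $\psi$ and $\delta_t$ is $\left(\begin{smallmatrix}\theta&b\\b&0\end{smallmatrix}\right)$. Hence $\la(S_m)-\theta\geq b^2/\la$, as required.

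Consequently, $\phi_1(o)^2$ and both left sides in \eqref{single} are at most $q^{2d}e^{o(d)}$. For large $d$ this proves the first assertion for every $S_m$, and $m=d^2$ gives (A).

For (B), let $\phi$ and $\phi'$ be the ground states of $S_{d^2}$ and $S_m$, and let $\chi$ be the restriction of $\phi'$ to $S_{d^2}$. Then
$$
\big(\la(S_m)-A_{S_{d^2}}\big)\chi=\phi'(\gamma_{d^2+1})\,\delta_{\gamma_{d^2}} .
$$
By \eqref{decay}, $\phi'(\gamma_i)\leq q^{i-2d-1}$. So the right side and $\phi'-\chi$ both have norm at most $e^{-cd^2}$. By the gap estimate, the operator on the left is at least $e^{-o(d)}$ on $\phi^\perp$. Since $\phi$ and $\phi'$ are nonnegative unit vectors, it follows that $\|\phi'-\phi\|\leq e^{-cd^2}$, with a smaller $c$.

As $\phi(o)\geq e^{-Cd}$, we get $\phi'(o)/\phi(o)\to1$ uniformly in $m$. Choose $m=\lceil\kappa\phi(o)^{-2}\rceil$. By \eqref{decay} this is exponentially large in $d$. So $m\geq d^2$ and $|S_m|/m\to1$, and (B) follows.
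\end{proof}

\section{General results}\label{sec:gen}

\begin{Thm}\label{exist}
Let $G$ be transient and not isomorphic to $\bn$. For every extremal accessible PF weight $v$ and every $\kappa\in(0,\infty)$, there is an Einstein exhaustion by connected sets with profile $v$, slope $\kappa$ and
\begin{equation}\label{rhoc}
\rho_c(\beta)=\frac1\pi\int_0^\pi\frac{d\vartheta}{e^{\beta(\la-2\cos\vartheta)}-1} .
\end{equation}
\end{Thm}
\begin{proof}
By Lemma \ref{above}, $\la>2$. Given $\La_{n-1}$, choose $r\geq n$ with $B_r\supset\La_{n-1}$. Take $Y,F,\eta_0$ from Lemma \ref{door}, and enlarge $F$ to a ball of $Y$. Let $\La_n$ be given by Proposition \ref{trap}(B) with $\eta<\min(\eta_0,1/n)$.

Then $\phi_1/\phi_1(o)\to v$ and $|\La_n|\phi_1(o)^2\to\kappa$. Up to $o(|\La_n|)$ vertices, $\La_n$ is a path. By interlacing, the IDS exists and gives \eqref{rhoc}. The two bounds in \eqref{single} imply \eqref{U} and \eqref{L}, so Proposition \ref{crit} applies.
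\end{proof}

We arrive at the main result.

\begin{Thm}\label{main}
For an infinite connected simple graph $G$ of bounded degree, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is transient and not isomorphic to $\bn$.
\item[(ii)] For some connected exhaustion with an IDS, some $\beta$ and some finite $\rho\geq\rho_c(\beta)$, the canonical or the grand canonical states of density $\rho$ converge to a locally normal state.
\item[(iii)] $G$ has an Einstein exhaustion by connected sets with slope $1$.
\end{itemize}
\end{Thm}
\begin{proof}
Lemma \ref{face} and Theorem \ref{exist} give (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is clear. If (ii) holds, $G$ is transient by Proposition \ref{rec}. The connected exhaustions of $\bn$ consist of intervals. Their critical density is \eqref{rhoc} with $\la=2$, which is infinite, so $G\neq\bn$.
\end{proof}

Next we show that accessibility is necessary in Theorem \ref{exist}, and that extremality cannot be dropped. Thus some of the KMS states \eqref{two} are not limits of these Gibbs states.

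\begin{Thm}\label{nec}
Let $G$ be transient. Suppose that, along some exhaustion, grand canonical states with chemical potentials $\mu_n\to0$ converge to $\om_{D,v}$ with $D>0$. Then $v$ is accessible. If $G$ is a tree, $v$ is also extremal.
\end{Thm}
\begin{proof}
The function $(e^x-1)^{-1}-x^{-1}$ extends continuously to $\mathbb R$. Hence
$$
\Gamma_n:=(H_{\La_n}-\mu_n)^{-1}\longrightarrow g+\beta D\,v\otimes v\qquad\text{entrywise}.
$$
Let $K$ be a branch with $\la(K)<\la$, and let $u_n$ be the restriction of $\Gamma_n\delta_o$ to $K\cap\La_n$. The vectors $(\la-\mu_n-A_{K\cap\La_n})u_n$ are bounded and supported in a fixed finite set. So $u_n$ is bounded in $\ell^2$. By Fatou's lemma and $g\geq0$, we get $v|_K\in\ell^2$.

Let $G$ be a tree. For a PF weight $u$ and $y\sim x$, put
$$
r_u(x,y)=u(y)g(x,x)-u(x)g(y,x).
$$
This is $u(y)g(x,x)$ times the probability that the $u$--chain from $y$ never hits $x$, so $r_u\geq0$. For distinct neighbours $y,y'$ of $x$, every walk from $y$ to $y'$ passes through $x$. Thus $\Gamma_n(y,y')\Gamma_n(x,x)=\Gamma_n(y,x)\Gamma_n(x,y')$, and the same holds for $g$. In the limit this identity reads $r_v(x,y)r_v(x,y')=0$.

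Suppose $v=(u+u')/2$ with PF weights $u,u'$. Then $r_u$ vanishes wherever $r_v$ does. So $u(y)/u(x)=v(y)/v(x)$ for all neighbours $y$ of $x$ but at most one. The eigenvalue equation at $x$ gives the remaining one. Hence $u=v$.
\end{proof}

Finally, a given exhaustion and its critical density can be retained, up to a negligible change, if the regions are not required to be connected.

\begin{Thm}\label{negl}
Let $G$ be transient. Let $\La_n$ be a connected exhaustion with an IDS, finite critical density and $|\La_{n+1}|/|\La_n|\to1$. For every extremal accessible $v$ and every $\kappa\in[0,\infty]$, there are $n_j\uparrow\infty$ and an Einstein exhaustion $\La_j'$, with profile $v$, slope $\kappa$ and the same IDS, such that
$$
|\La_j'\,\triangle\,\La_{n_j}|=o(|\La_{n_j}|).
$$
If moreover $B_n\subset\La_n$ and $|\La_n|=O(n^a)$ for some $a$, we can arrange that $\La'_j\subset\La_{n_j}$ and $\|v|_{\La_{n_j}}\|\leq C\|v|_{\La_j'}\|$. In that case neither $d_G$ nor $d_{PF}$, measured against $n_j$, is changed.
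\end{Thm}
\begin{proof}
As $\rho_c<\infty$, we have $G\neq\bn$ and so $\la>2$. Choose $\kappa_j\in(0,\infty)$ with $\kappa_j\to\kappa$.

At stage $j\geq2$, let $\Sigma$ be a maximal set of vertices with mutual distances greater than $2j$. By Lemma \ref{net}, $\sigma:=\la-\la(G\setminus\Sigma)>0$. The balls of radius $j$ about the points of $\Sigma$ are disjoint, and $\La_n$ is connected. Hence $|\Sigma\cap\La_n|\leq|\La_n|/j$ for large $n$.

Choose $r\geq j$ with $B_r\supset\La'_{j-1}$. Apply Lemma \ref{door}, enlarge $F$ to a ball of $Y$, and let $S$ be given by Proposition \ref{trap}(A) with $\eta\leq\min(\eta_0,\sigma/2)$. Let $\phi_1$ be its ground state, and let $n$ be the first index with $|\La_n|\phi_1(o)^2\geq\kappa_j$.

As $\eta\to0$ with $j$ fixed, we have $n\to\infty$, $|\La_n|\phi_1(o)^2\to\kappa_j$ and $|S|/|\La_n|\to0$. So we can fix $\eta\leq\min(1,\kappa_j)/j$ for which $n_j:=n>n_{j-1}$,
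$$
|\La_n|\phi_1(o)^2\leq(1+1/j)\kappa_j,\qquad|S|\leq|\La_n|/j,
$$
and, by the definition of the IDS,
\begin{equation}\label{res}
\frac1{|\La_n|}\sum_i\frac{e^{-tE_i(\La_n)}}{\max(\sigma,E_i(\La_n))}\leq\int\frac{e^{-tE}}E\,d\mathcal N(E)+\frac1j\qquad(t=1,\dots,j).
\end{equation}
Put
$$
U=\La_n\setminus(\Sigma\cup S\cup\partial S),\qquad\La_j'=S\cup U .
$$
The symmetric difference is negligible, so the IDS is unchanged. We have $H_{\La'_j}=H_S\oplus H_U$ and $H_U\geq\sigma\geq2E_1(S)$. Hence the ground state is that of $S$, it is simple, and \eqref{L} follows from \eqref{single}.

By \eqref{single}, the levels of $S$ contribute $O(1/j)$ to \eqref{U}. The $i$--th level of $U$ is at least $\max(\sigma,E_i(\La_n))$, and subtracting $E_1(S)$ at most halves it. So, for $\eps=1/(2t)$, the contribution of $U$ is at most an absolute constant times the left side of \eqref{res}. As $\int E^{-1}d\mathcal N<\infty$, this proves \eqref{U}, and Proposition \ref{crit} applies.

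Under the additional hypothesis, $|S|\leq(Cn^a/\kappa_j)^{\eta/2}\leq n$ for small $\eta$. Thus $S\subset B_n\subset\La_n$. Every vertex of $\La_n$ lies within distance $2$ of $\La'_j$, because a point of $\Sigma\cap\La_n$ has a neighbour in $\La_n\setminus\Sigma$. The comparison of norms follows from $v(y)\leq\la v(x)$ for $x\sim y$.
\end{proof}

\section{Comb graphs}\label{sec:comb}

The comb $G_0\comb\bz$ is obtained by attaching a copy of $\bz$, at its origin, to each vertex of $G_0$. Take $G_0=\bn$ or $G_0=\bz^d$ with $d\geq3$. These combs are transient, with $\la^2=\|A_{G_0}\|^2+4$, and they are the examples of \cite{Fi} with finite critical density and $d_{PF}\neq d_G$ which admit condensed states. Let $\tau\in(0,1)$ solve $\tau+\tau^{-1}=\la$. The weight used in \cite{Fi} is
\begin{equation}\label{combv}
v(x,k)=u(x)\tau^{|k|},
\end{equation}
where $u(x)=x+1$ on $\bn$ and $u=1$ on $\bz^d$.

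\begin{Prop}
Each of these combs has an Einstein exhaustion by connected F{\o}lner sets, with slope $1$, profile \eqref{combv}, and the same critical density as the boxes. Moreover, every slope in $[0,\infty]$ is obtained by deleting a vanishing fraction of the sites from a subsequence of boxes, without changing $d_G$ or $d_{PF}$.
\end{Prop}
\begin{proof}
Each half of a fibre is a branch of norm $2<\la$. So an accessible weight has the form \eqref{combv}, with $A_{G_0}u=(\la-2\tau)u=\|A_{G_0}\|u$. This determines $u$, by recursion on $\bn$ and by Liouville's theorem on $\bz^d$. By Lemma \ref{face}, this unique candidate is accessible and extremal.

The branch $K$ in the proof of Lemma \ref{door} has norm greater than $2$. Hence it contains a base vertex together with its fibre. In Theorem \ref{exist} we may therefore take a ray $\gamma$ which eventually runs along a fibre. If $\eta$ is small enough at each stage, all but $o(|\La_n|)$ vertices of $\La_n$ form a segment of a fibre. So $|\partial\La_n|=o(|\La_n|)$.

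Boxes are negligible perturbations of disjoint unions of long segments, so their critical density is also \eqref{rhoc}. The second assertion is Theorem \ref{negl}.
\end{proof}

\section{The exhaustion by balls}\label{sec:balls}

We say that Gibbs states $\om_n$ on $B_n$ \emph{keep a condensate} if
$$
\liminf_n\om_n(\hat n_o)>Q_1(\delta_o).
$$
This forces transience, and it holds whenever the two--point functions converge to \eqref{two} with $D>0$. A function $V\geq1$ on the positive integers is \emph{doubling} if it is nondecreasing and $V(2n)\leq CV(n)$.

The series below is the one in the Nash-Williams recurrence test \cite{NW}. That test would concern the growth of $\|v|_{B_n}\|^2$, about which we assume nothing.

\begin{Thm}\label{balls}
Let $V$ be doubling. The following holds in both ensembles.
\begin{itemize}
\item[(i)] If $\sum_nn/V(n)=\infty$, then on no graph do Gibbs states on $B_n$ with $N_n=O(V(n))$ keep a condensate. This applies to every finite density when $|B_n|=O(V(n))$.
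\item[(ii)] If $\sum_nn/V(n)<\infty$, there is an $8$--regular graph with $|B_n|=O(V(n))$ on which, for every $\beta$ and all sufficiently large $\rho$, the states of density $\rho$ keep a condensate and satisfy $\sup_n\om_n(\hat n_x)<\infty$ for each $x$.
\end{itemize}
\end{Thm}
\begin{proof}
Put $\Gamma_n(\mu)=(H_{B_n}-\mu)^{-1}$ and $c_k=e^{-k\beta\hat H}(x,x)$. Let $M\geq N_n$ be an integer and $0\leq K\leq M$. Since $e^{-t\hat H}(x,x)$ is nonincreasing in $t$, $w_k\leq1$ and $\sum_kw_k\leq M$, we have
\begin{equation}\label{comp}
\begin{gathered}
\om_n(\hat n_x)\leq\sum_{k\leq M}c_k,\\
\Gamma_n\big(E_1-\tfrac1M\big)(x,x)\geq\int_0^{K\beta}e^{-t/M}e^{-t\hat H}(x,x)\,dt+\beta e^{-\beta}\sum_{K<k\leq M}c_k .
\end{gathered}
\end{equation}

(i) We may assume that $V$ is integer valued and $N_n\leq V(n)$. Suppose that a condensate is kept. We show that the series converges.

\emph{Step 1: a rank one perturbation.} Put $\mu_n=E_1-1/V(n)$. The first line of \eqref{comp} shows that $V(n)\to\infty$. Letting $n\to\infty$ and then $K\to\infty$ in \eqref{comp}, we find $b$ with
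$$
g(o,o)<b<\liminf_n\Gamma_n(\mu_n)(o,o).
$$
For large $n$ there is thus $\xi_n\in(0,\mu_n)$ with $\Gamma_n(\xi_n)(o,o)=b$. The positive vector $u=\Gamma_n(\xi_n)\delta_o$ is the ground state of
$$
H_n'=H_{B_n}-b^{-1}\langle\,\cdot\,,\delta_o\rangle\delta_o,
$$
with energy $\xi_n$. Hence $\xi_n\downarrow0$. Also $u(o)=b$ and $\|u\|^2\leq b/(E_1-\xi_n)\leq bV(n)$. So the spectral measure $\sigma_n$ of $H'_n$ at $\delta_o$ satisfies
\begin{equation}\label{atom}
\sigma_n(\{\xi_n\})\geq\frac b{V(n)},\qquad\int\frac{d\sigma_n(E)}E\leq\frac{g(o,o)}{1-g(o,o)/b} .
\end{equation}
The second bound is the rank one resolvent formula at energy $0$.

Put $\Psi(t)=\lim_n\int(1+t^2E)^{-2}d\sigma_n(E)$. The limit is increasing, because the integrand is a positive mixture of exponentials and heat kernels increase with the domain. The function $\Psi$ is nonincreasing, and $\int_0^\infty t\Psi(t)\,dt<\infty$ by \eqref{atom}. It is therefore enough to prove
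\begin{equation}\label{key}
V(n)\Psi(n)\geq c\qquad\text{for all large }n .
\end{equation}

\emph{Step 2: comparison of two scales.} Fix an integer $a\geq2$ with $V(2n)\leq2^aV(n)$. For each $m$ there is a polynomial $p$ of degree at most $m$ with $p(0)=1$ and $|p(E)|\leq C(m^2E)^{-a}$ on $(0,2\la]$. Namely, with $l=\lfloor m/a\rfloor+1$, take
$$
p(2\la\sin^2\vartheta)=\Big(\frac{\sin l\vartheta}{l\sin\vartheta}\Big)^{2a}.
$$
The vector $p(H'_{2m}-\xi_{2m})\delta_o$ is supported in $B_m$. Hence
$$
\int(E-\xi_m)\,p(E-\xi_{2m})^2\,d\sigma_{2m}(E)\geq0 .
$$
Put $y_m=m^2(\xi_m-\xi_{2m})$ and $y=m^2(E-\xi_{2m})$. Separating the atom at $\xi_{2m}$, we obtain
\begin{equation}\label{scale}
y_m\leq CV(m)\int_{E>\xi_m}y^{1-2a}\,d\sigma_{2m}(E).
\end{equation}
On the domain of integration $y\geq y_m$. So $y_m^{2a}\leq CV(m)\leq Cm^a$, and summing over dyadic scales gives $\xi_m\leq Cm^{-3/2}$.

If $\xi_m\geq2\xi_{2m}$ and $y_m\geq1$, then also $1+m^2E\leq3y$ on that domain. In this case \eqref{scale} gives
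\begin{equation}\label{scale2}
y_m^{2a-2}\leq CV(m)\Psi(m).
\end{equation}

\emph{Step 3: proof of \eqref{key}.} We may assume $V(n)\Psi(n)\leq1$. Since $m\xi_m\to0$, there is a first $m\in\{n,2n,4n,\dots\}$ with $\xi_m\geq2\xi_{2m}$. For this $m$,
$$
n\xi_n\leq m\xi_m\leq2y_m/m .
$$
We have $V(m)\Psi(m)\leq(m/n)^a$ and $a\leq2a-2$. So either $y_m<1$ or \eqref{scale2} applies, and in both cases $y_m\leq Cm/n$. Thus $n^2\xi_n\leq C$, and the atom in \eqref{atom} gives \eqref{key}.

\smallskip
(ii) \emph{The graph.} The numbers $a_k=\sum_{l\geq0}2^{-|k-l|/2}4^l/V(2^l)$ are summable. Put $u_k=2^ka_0/a_k$, so that $\sqrt2\leq u_{k+1}/u_k\leq2\sqrt2$. Let $s_0=1$ and $s_j=8\cdot2^{\lfloor\log_2u_k\rfloor}$ for $2^k\leq j<2^{k+1}$. For $1\leq j\leq n$,
$$
\frac{s_{j+1}}{s_j}\in\{1,2,4\},\qquad s_j\leq C\,\frac{V(j)}j,\qquad s_n\leq C\Big(\frac nj\Big)^{3/2}s_j .
$$
Moreover $\sum_j1/s_j<\infty$ and $n/s_n\to0$.

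Take the spherically symmetric tree with $s_j$ vertices on level $j$. On each level $j\geq1$, add a simple regular graph of degree $7-s_{j+1}/s_j\in\{3,5,6\}$ whose Laplacian has spectral gap at least a fixed $c_0>0$. Such graphs exist by Cheeger's inequality, since random regular graphs of degree at least $3$ have isoperimetric number bounded below with high probability \cite{Bo}. For the finitely many small sizes, any connected regular graph will do.

The result is $8$--regular, with $|B_n|\asymp ns_n=O(V(n))$. The test function equal to $n+1-j$ on level $j\leq n$ shows that $\la=8$ and $E_1\leq Cn^{-2}$.

Radial functions reduce $H_{B_n}$, and $H_{B_n}\geq c_0$ on their orthogonal complement. On level $j$, the function $\Gamma_n(0)\delta_o$ equals $r_j=\sum_{i=j+1}^{n+1}1/s_i$. So the graph is transient. The radial part of $\Gamma_n(0)$ has trace $\sum_js_jr_j\leq(n+1)^2$, and
$$
\|\Gamma_n(0)\delta_o\|^2=\sum_{j=0}^ns_jr_j^2\leq(n+1)\Big(\sum_{i=1}^{n+1}s_i^{-1/2}\Big)^2\leq\frac{Cn^3}{s_n} .
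$$

\emph{Upper bound.} Let $M=\lceil N_n\rceil\leq Cns_n$ and $\mu=E_1-1/M$. If $\mu>0$, two applications of the resolvent identity give
$$
\Gamma_n(\mu)(o,o)\leq g(o,o)+(E_1+E_1^2M)\|\Gamma_n(0)\delta_o\|^2\leq C .
$$
If $\mu\leq0$, the bound is trivial. For $x\sim x'$ we have $\Gamma_n(\mu)(x',\cdot)\leq(\la-\mu)\Gamma_n(\mu)(x,\cdot)$, so $\Gamma_n(\mu)(x,x)$ is bounded for each $x$. By \eqref{comp} with $K=0$, so is $\om_n(\hat n_x)$.

\emph{Lower bound.} The mean occupation of $\phi_i$ is $\sum_kw_ke^{-k\beta\hat E_i}$, which is at most $\min(\E\nu,(\beta\hat E_i)^{-1})$. For large $n$, the non--radial modes therefore hold at most $2|B_n|/(\beta c_0)$ particles. The radial modes with $E_i\geq2E_1$ hold at most $2(n+1)^2/\beta=o(|B_n|)$. At most $2E_1(n+1)^2\leq C$ modes remain. So $\E\nu\geq c|B_n|$ when $\rho>2/(\beta c_0)$.

Submultiplicativity gives $\E\nu\leq k/(1-w_k)$, hence $w_k\to1$. The ground state is radial and superharmonic, so it is largest at $o$, and $\phi_1(o)^2\geq1/|B_n|$. For every $K$ and large $n$,
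$$
\om_n(\hat n_o)\geq\sum_{k\leq K}w_k\,e^{-k\beta\hat H}(o,o)+\frac{\E\nu-K}{|B_n|} .
$$
Letting $n\to\infty$ and then $K\to\infty$, we obtain $\liminf_n\om_n(\hat n_o)\geq Q_1(\delta_o)+c$.
\end{proof}

\end{document}
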